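\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\newcommand{\Tleq}{\leq_{T}}
\newcommand{\Aleq}{\leq_{a}}
\newcommand{\nAleq}{\nleq_{a}}
\newcommand{\REA}{\mathcal{R}_{\omega}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\concat}{{}^{\frown}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\dg}[1]{\mathbf{#1}}
\DeclareMathOperator{\guess}{guess}
\DeclareMathOperator{\tim}{time}

\begin{document}

\title[Undecidability of the $\omega$-REA degrees]{Pulling Down Generics: Undecidability of the Arithmetic Degrees of $\omega$-REA Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

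\begin{abstract}
The $\omega$-REA sets stand to arithmetic reducibility as the r.e.\ sets stand to Turing reducibility. We prove that the partial order of their arithmetic degrees has an undecidable theory and that the standard model of arithmetic is definable in it from parameters. With join in the language, the $\forall\exists\forall$ fragment is already undecidable. The same results hold for the arithmetic degrees of $\Pi^0_2$ singletons. The proof rests on a version of Harrington's pulldown method for products. It builds an $\omega$-REA set that splits into infinitely many $\omega$-REA pieces, which are generic enough over one another to carry out Slaman--Woodin coding.
\end{abstract}

\maketitle

\section{History}

Harrington devised the pulldown method in the 1970s to build sets that are implicitly definable in arithmetic and yet behave like generics. Harrington and Gerdes \cite{HG} recently gave the first full account of it, along with its applications to McLaughlin's conjecture and other problems on Friedman's list. An early use of the method was the construction of arithmetically incomparable $\omega$-REA sets \cite{Har}. These are the sets obtained by uniformly iterating relative enumeration $\omega$ times, and $0^{(\omega)}$ is complete among them. Harrington's result is thus the Friedberg--Muchnik theorem of the arithmetic degrees.

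Jockusch and Shore \cite{JS} proposed to pursue this analogy with the r.e.\ degrees, and M.~Simpson \cite{Sim} carried out several steps of their program. He showed that every jump class contains an $\omega$-REA set and that there is a minimal pair of $\omega$-REA sets joining to $0^{(\omega)}$. Gerdes \cite{Ger} has stressed how little else is known about the structure.

The theory of the r.e.\ degrees was proved undecidable by Harrington and Shelah \cite{HS}. It is undecidable at the $\forall\exists\forall$ level \cite{LNS}, and the structure interprets arithmetic (see \cite{NSS}). The theory of all the arithmetic degrees is also undecidable \cite{NS}. As far as we know, no result of this kind was available for the arithmetic degrees of $\omega$-REA sets or of $\Pi^0_2$ singletons. We prove analogues of all three for both structures. We do not determine the exact degree of either theory (see Question~\ref{q:degree}).

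To define a set of degrees from parameters one must control \emph{every} degree below some bound, as well as all finite jumps of its joins with the parameters. Cohen forcing does this easily, but a Cohen generic is not a singleton. The tree form of the pulldown method produces singletons, but it controls the jumps of one path at a time. We need a construction that controls joins and keeps many different subjoins $\omega$-REA.

Several ingredients come from earlier work. Meeting each requirement at a level where the oracle it needs is available is Harrington's idea. Coding by iterated limits with generic settling times is used by Slaman and Steel (see \cite{MSS}), although their sets are not $\omega$-REA. Our bookkeeping is a tailored form of Montalb\'an's true stages \cite{Mon}, which descend from Ash's systems \cite{Ash}. Hiding common information at locations named by the initial segments of a set is the idea of the Slaman--Woodin coding lemma \cite{SW}. Their proof does not transfer directly, since our sets only meet $\Sigma_1$ requirements for a forcing that changes from level to level. We replace it with an argument about rates of growth. The paper is self-contained apart from two classical undecidability results quoted in Section~\ref{sec:apps}.

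\section{Notation}

We write $X \Aleq Y$, and say that $X$ is arithmetic in $Y$, if $X \Tleq Y^{(n)}$ for some $n$. This applies to sets and functions alike. The $e$-th set r.e.\ in $X$ is $W_e^X$. We identify finite objects with their codes, and our pairing function satisfies $t \leq \langle u,t\rangle$.

The $n$-th column of $A$ is $A^{[n]}$ and the join of the earlier columns is $A^{[<n]}$. The set $A$ is \emph{$\omega$-REA} if there is a computable $f$ with $A^{[n]} = W_{f(n)}^{A^{[<n]}}$ for all $n$. A set or function \emph{has $\omega$-REA degree} if it is Turing equivalent to an $\omega$-REA set. Each $0^{(n)}$ has $\omega$-REA degree, as does the join of two $\omega$-REA sets. Every $\omega$-REA set is a $\Pi^0_2$ singleton \cite{JS}. We write $\REA$ for the arithmetic degrees of the $\omega$-REA sets, and boldface letters denote arithmetic degrees.

A function $b$ \emph{majorizes} $\alpha \in \omega^\omega$ if $b(n) \geq \alpha(n)$ for all $n$. Following Groszek and Slaman, we call $\alpha$ a \emph{self-modulus} if every function majorizing $\alpha$ computes $\alpha$.

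\section{Preliminaries}

Our sets will be labellings of a forest of trees of finite height.

\begin{definition}
A \emph{block} is a pair $w=(c,\tau)$ with $c \in \omega$ and $\tau \in \omega^{<\omega}$. Its \emph{height} is $|\tau|$. The \emph{nodes} of $w$ are the pairs $\nu=(w,\sigma)$ with $\sigma\in\omega^{<\omega}$ and $|\sigma| \leq |\tau|$, and the \emph{level} of $\nu$ is $|\tau|-|\sigma|$. The \emph{root} of $w$ is the node with $\sigma$ empty. A node of positive level has the \emph{children} $\nu\concat s = (w,\sigma\concat s)$ for $s \in \omega$.
\end{definition}

Each label will carry a guess at the label of the parent and a time after which the guesses of the children are right.

\begin{definition}
For $y=\langle u,t\rangle$ let $\guess(y)=u$ and $\tim(y)=t$. A partial function $\rho$ from nodes to $\omega$ is \emph{consistent} if, whenever $\nu$ and $\nu\concat s$ are in its domain,
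\[ s \geq \tim(\rho(\nu)) \implies \guess(\rho(\nu\concat s)) = \rho(\nu). \]
A \emph{condition} is a finite consistent function. A \emph{ladder} is a total consistent function whose restriction to the nodes of level $0$ is computable.
\end{definition}

Any condition can be effectively extended to label a given new node. Use the label of the parent, if there is one, as the guess, and choose a time beyond all labelled children.

We write $\rho^{\leq j}$ for the restriction of $\rho$ to levels at most $j$. If $G$ is a ladder then $G^{\leq j} \Tleq 0^{(j)}$, as each level is a limit of the level below. For a set $S$ of blocks, $\rho\restr S$ is the restriction of $\rho$ to the nodes of these blocks, and $\rho$ is \emph{on $S$} if $\rho = \rho\restr S$. Consistency never relates different blocks, so a union of conditions on disjoint sets of blocks is a condition.

We write $G_S$ for $G \restr S$. As an oracle, $G_S$ is the total function with value $G(\nu)+1$ on the nodes of blocks in $S$ and value $0$ elsewhere. If $\Phi$ expects the oracle $Y \oplus G_S$ and $\rho$ is a condition on $S$, then $\Phi^{Y \oplus \rho}$ is the computation that reads labels from $\rho$ and diverges if a label it needs is missing.

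\begin{lemma}\label{lem:rea}
Let $G$ be a ladder and $S$ a set of blocks.
\begin{enumerate}
\item If $S$ is computable then $G_S$ is a self-modulus.
\item If $A$ has $\omega$-REA degree and $S \Tleq A$ then $A \oplus G_S$ has $\omega$-REA degree.
\end{enumerate}
\end{lemma}

The second part is the reason for using blocks of finite height. However late we learn that a block is in $S$, we can then start at its computable bottom level and climb to its root.

\begin{proof}
(1) Suppose $b$ majorizes $G_S$. If $\nu$ is a node of positive level in a block of $S$, then $b(\nu) \geq \tim(G(\nu))$, so $G(\nu) = \guess(G(\nu\concat b(\nu)))$. Thus $b$ computes $G_S$ by recursion on levels.

(2) We may assume that $A$ is $\omega$-REA. Fix a computation of $S$ from $A$ that consults only $A^{[<n]}$ during its first $n$ steps. The \emph{date} of a node in a block $w \in S$ is its level plus the number of steps taken to decide that $w \in S$. The set of nodes of date $n$ is uniformly computable from $A^{[<n]}$, and the children of such a node have date $n-1$. Let $C_n$ be the set of pairs $(\nu,s)$ such that $\nu$ has date $n$ and positive level, and
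\[ (\exists s'>s)\ \guess(G(\nu\concat s')) \neq \guess(G(\nu \concat s)). \]
Define $Y$ by $Y^{[n]} = A^{[n]} \oplus C_n$.

By recursion on $n$, the labels of the nodes of date $n$ are uniformly computable from $Y^{[<n+1]}$. At level $0$ they are computable outright. At a positive level we find $s$ with $(\nu,s) \notin C_n$ and output $\guess(G(\nu\concat s))$. It follows that $C_n$ is uniformly r.e.\ in $Y^{[<n]}$. So $Y$ is $\omega$-REA, and it computes $A \oplus G_S$. Conversely, $A \oplus G_S$ computes the sets $C_n$ uniformly, because the guesses of the children of $\nu$ are constant from $\tim(G(\nu))$ on.
\end{proof}

A ladder is determined by its bottom level, so it cannot be generic in the usual sense. We ask instead that it be generic among the conditions that are right about the low levels.

\begin{definition}\label{def:generic}
Fix a ladder $G$. A condition is \emph{$j$-correct} if it agrees with $G$ on all nodes of level at most $j$ in its domain. Let $W$ be a set of conditions.
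\begin{enumerate}
\item $G$ \emph{meets} $W$ if some member of $W$ is contained in $G$.
\item $G$ \emph{$j$-avoids $W$ on $S$} if there is a finite $\pi \subseteq G$ on $S$ such that no $j$-correct member of $W$ extends $\pi$. We omit $S$ when it is the set of all blocks.
\item $G$ is \emph{generic} if for every arithmetic set $Z$ there is a $j$ such that $G$ meets or $j$-avoids every set of conditions r.e.\ in $Z$.
\end{enumerate}
\end{definition}

\section{Main Theorems}

\begin{theorem}[Undecidability]\label{thm:main}
Let $\D$ be any set of arithmetic degrees that contains $\REA$ and is closed under join.
\begin{enumerate}
\item A copy of $(\omega,+,\times)$ is definable from parameters in $(\D,\leq)$.
\item The first-order theory of $(\D,\leq)$ is undecidable.
\item The $\forall\exists\forall$-theory of $(\D,\leq,\vee)$ is undecidable.
\end{enumerate}
In particular this holds for $\REA$ and for the arithmetic degrees of the $\Pi^0_2$ singletons.
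\end{theorem}

We derive this from two further theorems.

\begin{theorem}[Pulldown]\label{thm:pulldown}
There is a generic ladder.
\end{theorem}

Until Section~\ref{sec:construct}, $G$ is a fixed generic ladder. We use the following pairwise disjoint computable sets of blocks, where $0^k$ is the string of $k$ zeros:
\begin{align*}
L &= \{(0,0^k) : k \in \omega\},\\
T_k &= \{(2k+1,\tau) : \tau \in \omega^{<\omega}\},\\
P_i &= \{(2i+2,\tau) : \tau \in \omega^{<\omega}\}.
\end{align*}
Let $T = \bigcup_k T_k$ and $P = \bigcup_i P_i$, and put $H = G_T$ and $R = G_P$. Both $H$ and $R$ have $\omega$-REA degree by Lemma~\ref{lem:rea}.

\begin{theorem}[Coding]\label{thm:coding}
Let $(\alpha_k)_{k<N}$, where $N \leq \omega$, be self-moduli of $\omega$-REA degree with $\bigoplus_{k<N}\alpha_k \Aleq R$. There is a $Q$ of $\omega$-REA degree such that the following hold for every $X \Aleq R$.
\begin{enumerate}
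\item If $\alpha_k \Aleq X$ for some $k$, then some $B$ of $\omega$-REA degree is arithmetic in both $X \oplus H$ and $Q$ but not in $R$.
\item Otherwise, every $B$ that is arithmetic in both $X \oplus H$ and $Q$ is arithmetic in $X$.
\end{enumerate}
\end{theorem}

The set $X$ is arbitrary, as is the set $B$ in (2), while the witness in (1) has $\omega$-REA degree. This is why the same parameters work in every $\D$.

\section{Applications}\label{sec:apps}

Fix $\D$ as in Theorem~\ref{thm:main}, and let $\dg r$ and $\dg h$ be the degrees of $R$ and $H$. Consider the formula
\[ \gamma(\dg x,\dg q) \iff \dg x \leq \dg r \ \land\ \exists \dg b\,(\dg b \leq \dg x \vee \dg h \ \land\ \dg b \leq \dg q \ \land\ \dg b \nleq \dg r). \]
If $\dg q$ is the degree supplied by Theorem~\ref{thm:coding}, then $\gamma(\dg x,\dg q)$ holds in $\D$ exactly when $\dg x \leq \dg r$ and $\dg x$ is above the degree of some $\alpha_k$. The join is definable from the order, so we may use it in parts (1) and (2) of Theorem~\ref{thm:main}.

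\begin{corollary}
Every finite antichain of $\omega$-REA degrees below $\dg r$ is the set of minimal solutions of $\gamma(\dg x,\dg q)$ in $\D$ for some $\dg q \in \REA$.
\end{corollary}
\begin{proof}
It is enough to see that every $\omega$-REA set $A$ is Turing equivalent to a self-modulus. Let $\alpha(\langle n,x\rangle)$ be the number of steps in which $x$ is enumerated into $A^{[n]}$ from $A^{[<n]}$, or $0$ if $x \notin A^{[n]}$. Then $\alpha \Tleq A$, and any function majorizing $\alpha$ computes $A$ by recursion on $n$.
\end{proof}

For a finite $F \subseteq \omega$ let $P_F = \bigcup_{i \in F} P_i$ and let $\dg x_F$ be the degree of $G_{P_F}$. Clearly $\dg x_F \vee \dg x_{F'} = \dg x_{F \cup F'}$, and Lemma~\ref{lem:escape} below shows that
\[ \dg x_F \leq \dg x_{F'} \iff F \subseteq F'. \]
The functions $G_{P_F}$ are uniformly computable from $R$. By Lemma~\ref{lem:rea} they are self-moduli of $\omega$-REA degree. So for every computable collection $\mathcal F$ of finite sets there is a $\dg q(\mathcal F) \in \REA$ such that, for $\dg x \in \D$,
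\begin{equation}\label{eq:gamma}
\gamma(\dg x, \dg q(\mathcal F)) \iff \dg x \leq \dg r \ \land\ (\exists F \in \mathcal F)\ \dg x_F \leq \dg x.
\end{equation}

\subsection{Arithmetic}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
For $c<3$ let $U_c = \{\dg x_{\{3i+c\}} : i \in \omega\}$. By \eqref{eq:gamma}, $U_c$ is the set of minimal solutions of $\gamma$ for a suitable parameter. Given a computable $M \subseteq \omega^3$, let
\[ \mathcal F_M = \{\{3i,\,3j+1,\,3k+2\} : (i,j,k) \in M\}. \]
Then $\gamma(\dg x_{\{3i\}} \vee \dg x_{\{3j+1\}} \vee \dg x_{\{3k+2\}},\ \dg q(\mathcal F_M))$ holds exactly when $(i,j,k) \in M$. Taking $M$ to be the relation $i=j=k$ defines the natural bijections between $U_0$, $U_1$ and $U_2$. Taking $M$ to be $i+j=k$ and $i\cdot j=k$ then defines addition and multiplication on $U_0$. This proves (1).

For a sentence $\varphi$ of arithmetic, let $\varphi^*$ say that whenever the formulas just used define a model of Robinson arithmetic, from any parameters, that model satisfies $\varphi$. The set $\{\varphi : \D \models \varphi^*\}$ is deductively closed and contains Robinson arithmetic. It is consistent, since by (1) its members are true. Every consistent extension of Robinson arithmetic is undecidable \cite{TMR}, and (2) follows.
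\end{proof}

\subsection{Three Quantifiers}

Nies \cite{Nies} showed that the $\exists\forall$-theory of finite bipartite graphs, without equality, is hereditarily undecidable. With his transfer lemma this gives the following criterion (see also \cite{LNS}). Suppose four fixed existential formulas have the following property in a structure. For each finite bipartite graph with at least three vertices on each side, there are parameters from which they define two disjoint sets, a relation between these sets, and its complement. Moreover, the two sets can be mapped onto the two sides so that the relation corresponds exactly to adjacency. Then the $\forall\exists\forall$-theory of the structure is undecidable.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The formula $\gamma$ is existential in the language $\{\leq,\vee\}$. Let the sides of the graph be disjoint sets $I,J \subseteq \omega$, with edges $E \subseteq I \times J$. The left set consists of those $\dg x$ with
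\[ \dg x \leq \dg x_I \ \land\ \dg x_I \nleq \dg x \ \land\ \gamma\bigl(\dg x, \dg q(\{I \setminus \{i\} : i \in I\})\bigr). \]
Such an $\dg x$ lies above $\dg x_{I \setminus\{i\}}$ for exactly one $i$, since any two of these degrees join to $\dg x_I$. Map $\dg x$ to this $i$. Every $i$ is the image of $\dg x_{I\setminus\{i\}}$. Define the right set and its map onto $J$ in the same way. The two sets are disjoint because no $\dg x_{I \setminus \{i\}}$ is below $\dg x_J$.

Let $\dg x$ be in the left set and $\dg y$ in the right set. If $\dg x_{I \setminus\{i\}} \leq \dg x \vee \dg y$, then $\dg x_{I \setminus\{i\}} \leq \dg x \vee \dg x_J$. Lemma~\ref{lem:indep} below, with $K=P_I$ and $S=P_J$, then gives $\dg x_{I \setminus\{i\}} \leq \dg x$. The same holds with the sides exchanged. So $\dg x \vee \dg y$ is above $\dg x_{(I \cup J) \setminus \{i,j\}}$ exactly when $\dg x$ is mapped to $i$ and $\dg y$ to $j$. By \eqref{eq:gamma}, the formula
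\[ \gamma\bigl(\dg x \vee \dg y,\ \dg q(\{(I \cup J)\setminus\{i,j\} : (i,j) \in E\})\bigr) \]
defines adjacency. Replacing $E$ by $(I \times J) \setminus E$ defines its complement.
\end{proof}

By contrast, the existential theory of $(\D,\leq,\vee)$ is decidable. Every finite upper semilattice embeds in the finite sets under union, and hence in $\REA$.

Our parameters are all built from a single ladder. To recognize the standard models among all coded models, the usual method would require ladders that are generic over an arbitrary $\omega$-REA set, and our construction does not provide these. The ordering of $\REA$ is r.e.\ in $0^{(\omega\cdot 2)}$ on indices, which gives the upper bound in the following question.

\begin{question}\label{q:degree}
The theory of $\REA$ is computable from $0^{(\omega \cdot 3)}$. Is this its exact degree?
\end{question}

\section{From Generic Ladders To Coding}

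\subsection{Relative Genericity}

We first show that each part of $G$ is generic over everything arithmetic in the other parts.

\begin{lemma}\label{lem:relative}
Let $K$ be a computable set of blocks, let $Y \Aleq G_K$, and let $S$ be a set of blocks disjoint from $K$.
\begin{enumerate}
\item There is a $j$ such that, for every $Y$-r.e.\ set $W$ of conditions on $S$, either $G$ meets $W$ or $G$ $j$-avoids $W$ on $S$.
\item If $S \Aleq Y$ and $B \Aleq Y \oplus G_S$, then $B \Tleq Y^{(m)} \oplus G_S$ for some $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $(K,Y)$ \emph{tame} if for every $m$ there is an arithmetic $Z$ with $Y^{(m)} \Tleq Z \oplus G_K$. We prove both parts for tame pairs and then show that every pair is tame.

(1) Write $Y = \Gamma^{Z \oplus G_K}$ with $Z$ arithmetic, and take $j$ for $Z$ from Definition~\ref{def:generic}. Let $W = W_e^Y$. Let $W^*$ consist of the conditions $\rho$ such that some $\rho_0 \subseteq \rho$ is enumerated by $W_e$ from the partial oracle $\Gamma^{Z \oplus (\rho \restr K)}$. The set $W^*$ is r.e.\ in $Z$, and if $G$ meets it then $G$ meets $W$.

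Otherwise let $\pi$ witness that $G$ $j$-avoids $W^*$. Suppose that a $j$-correct $\rho_0 \in W$ extends $\pi \restr S$. Add to $\rho_0$ the part of $\pi$ outside $S$, and enough of $G_K$ to produce the enumeration of $\rho_0$. These additions are part of $G$ and lie in blocks outside $S$. So the result is a $j$-correct member of $W^*$ extending $\pi$, a contradiction. Hence $\pi\restr S$ witnesses that $G$ $j$-avoids $W$ on $S$.

(2) Tameness is preserved when $Y$ is replaced by one of its jumps. By induction it therefore suffices to assume $S \Tleq Y$ and show that $(Y \oplus G_S)' \Tleq Y^{(m)} \oplus G_S$ for some $m$. Take $j$ from (1), and let $V_e$ be the set of conditions $\rho$ on $S$ with $\Phi_e^{Y \oplus \rho}(e)\conv$. Search for a finite $\pi \subseteq G$ on $S$ such that either $\pi \in V_e$ or no $j$-correct member of $V_e$ extends $\pi$. The search halts by (1). Both alternatives are decidable from $(Y \oplus G^{\leq j})' \Tleq Y^{(j+1)}$. In the first case $e \in (Y \oplus G_S)'$. In the second case $e \notin (Y \oplus G_S)'$, since finite parts of $G$ are $j$-correct.

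Finally, the pair $(\emptyset,\emptyset)$ is tame. Apply (2) to this pair, with any computable $K$ in the role of $S$. This shows that every set arithmetic in $G_K$ is computable from some $0^{(m)} \oplus G_K$, so every pair is tame.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $K$ and $S$ be disjoint computable sets of blocks, and let $Y$ and $B$ be arithmetic in $G_K$. If $B \Aleq Y \oplus G_S$ then $B \Aleq Y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:relative}(2), $B = \Phi^{Y^* \oplus G_S}$ for some finite jump $Y^*$ of $Y$. Consider the set of conditions $\rho$ on $S$ with $\Phi^{Y^* \oplus \rho}(m)\conv \neq B(m)$ for some $m$. It is r.e.\ in $Y^* \oplus B \Aleq G_K$, and $G$ does not meet it. So $G$ $j$-avoids it on $S$ for some $j$, say with witness $\pi$. To compute $B(m)$, search for any $j$-correct $\rho \supseteq \pi$ on $S$ with $\Phi^{Y^* \oplus \rho}(m)\conv$. This shows that $B \Tleq Y^* \oplus G^{\leq j} \Aleq Y$.
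\end{proof}

\begin{lemma}\label{lem:escape}
Let $K$ be a computable set of blocks. Suppose $S \Aleq G_K$ is disjoint from $K$ and contains blocks of arbitrarily large height. For every function $b \Aleq G_K$, the root of some $w \in S$ has a label greater than $b(w)$. In particular $G_S \nAleq G_K$.
\end{lemma}
\begin{proof}
Let $W$ be the set of conditions on $S$ that give the root of some block $w$ a label greater than $b(w)$. It is r.e.\ in $S \oplus b$. Given $j$ and a finite $\pi \subseteq G$ on $S$, choose $w \in S$ of height greater than $j$ that has no node in the domain of $\pi$. Giving its root the label $b(w)+1$ extends $\pi$ to a $j$-correct member of $W$. So $G$ does not $j$-avoid $W$ on $S$ for any $j$. By Lemma~\ref{lem:relative}(1), $G$ meets $W$.
\end{proof}

\subsection{Locating Shared Information}

Suppose one party knows the labels on a large set $V$ of blocks, and another knows the labels on a secret subset $S$. The next lemma says that if they can compute something in common, the first party can locate members of $S$ up to finitely many candidates.

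\begin{lemma}\label{lem:locate}
Let $K$ and $V$ be disjoint computable sets of blocks. Let $Y \Aleq G_K$, and let $S \subseteq V$ satisfy $S \Aleq G_K$. Suppose that
\[ B \Aleq Y \oplus G_V \qquad\text{and}\qquad B \Aleq G_K \oplus G_S. \]
Let $(V_n)_{n \in \omega}$ be uniformly computable subsets of $V$ such that $B \nAleq Y \oplus G_{V_n}$ for every $n$. Then there is a function $n \mapsto E_n$, arithmetic in $Y \oplus G_V$, such that each $E_n$ is (the code of) a finite set of blocks that meets $S \setminus V_n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:relative}(2) there are finite jumps $Y^*$ of $Y$ and $Y^{**}$ of $G_K$, with $S \Tleq Y^{**}$, such that
\[ B = \Phi^{Y^* \oplus G_V} = \Theta^{Y^{**} \oplus G_S}. \]
Let $W$ be the set of conditions $\rho$ on $V$ such that $\Phi^{Y^* \oplus \rho}$ and $\Theta^{Y^{**} \oplus (\rho\restr S)}$ converge to different values on some argument. It is r.e.\ in $Y^* \oplus Y^{**} \Aleq G_K$, and $G$ does not meet it. Fix $j$ and $\pi$ witnessing that $G$ $j$-avoids $W$ on $V$. Call a condition $\rho$ on $V$ \emph{admissible} if it is $j$-correct and extends $\pi$. Call it \emph{wrong} if $\Phi^{Y^* \oplus \rho}(m)\conv \neq B(m)$ for some $m$.

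We claim that an admissible wrong $\rho$ disagrees with $G$ on some block of $S$. Suppose instead that $\rho \restr S \subseteq G$, and let $\rho$ be wrong at $m$. Choose a finite $\kappa \subseteq G$ on $S$ with $\Theta^{Y^{**} \oplus \kappa}(m)\conv = B(m)$. The function $\rho \cup \kappa$ is part of $G$ on $S$ and equals $\rho$ elsewhere. So it is an admissible condition in $W$, contrary to the choice of $\pi$.

For every $n$ there is an admissible wrong $\rho$ with $\rho \restr V_n \subseteq G$. If there were none, we could compute $B(m)$ by searching for any admissible $\rho$ with $\rho \restr V_n \subseteq G$ and $\Phi^{Y^* \oplus \rho}(m)\conv$. This would give $B \Tleq Y^* \oplus G_{V_n} \oplus G^{\leq j}$, contrary to hypothesis.

Since $Y^* \oplus G_V$ computes $B$, it can find such a $\rho$ uniformly in $n$. Let $E_n$ be the set of blocks on which this $\rho$ disagrees with $G$. Then $E_n$ is disjoint from $V_n$, and it meets $S$ by the claim.
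\end{proof}

\subsection{Proof of the Coding Theorem}

We hide information in those blocks of $T_k$ that are named by initial segments of $\alpha_k$. Locating such blocks bounds the values of $\alpha_k$, which is enough to compute it. One more precaution is needed when $N=\omega$, because $X$ might know a short initial segment of every $\alpha_k$. So we use only initial segments longer than a generic threshold.

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Let $\ell(k)$ be the largest label of a root of a block $(0,0^i)$ with $i \leq k$. The function $\ell$ is nondecreasing and computable from $G_L$. By Lemma~\ref{lem:escape}, no function arithmetic in $R \oplus H$ majorizes $\ell$. Define
\[ S_k = \{(2k+1,\ \alpha_k\restr m) : m \geq \ell(k)\} \subseteq T_k \]
for $k<N$, let $S_k = \emptyset$ for $k \geq N$, and put $S = \bigcup_k S_k$.

Let $K = P \cup L$. By Lemma~\ref{lem:relative}(2), $\bigoplus_k \alpha_k$ is computable from $A = 0^{(n_0)} \oplus G_K$ for some $n_0$. Then $S \Tleq A$. Put
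\[ Q = A \oplus G_S. \]
Two applications of Lemma~\ref{lem:rea}(2) show that $Q$ has $\omega$-REA degree.

(1) Suppose $\alpha_k \Aleq X$, and let $B = \alpha_k \oplus G_{S_k}$. Since $S_k \Tleq \alpha_k$, Lemma~\ref{lem:rea}(2) shows that $B$ has $\omega$-REA degree. It is computable from $\alpha_k \oplus H$ and from $Q$. By Lemma~\ref{lem:escape} it is not arithmetic in $R$.

(2) Suppose that no $\alpha_k$ is arithmetic in $X$, and that $B$ is arithmetic in both $X \oplus H$ and $Q$. Write $T_{<k} = \bigcup_{i<k} T_i$.

We first show that $B \Aleq X \oplus G_{T_{<k}}$ for some $k$. If not, apply Lemma~\ref{lem:locate} to $K$ and $S$ with $V=T$, $Y=X$ and $V_n = T_{<n}$. Each $E_n$ contains a block from some $S_k$ with $k \geq n$, and this block has height at least $\ell(k) \geq \ell(n)$. So the greatest height of a block in $E_n$, as a function of $n$, majorizes $\ell$. This function is arithmetic in $X \oplus H \Aleq R \oplus H$, a contradiction.

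We now show that we can always lower $k$. Let $Y = X \oplus G_{T_{<k}}$, and suppose that $B \Aleq Y \oplus G_{T_k}$ but $B \nAleq Y$. Let $K' = K \cup (T \setminus T_k)$. Then $Y$ and $S_k$ are arithmetic in $G_{K'}$, and
\[ B \Aleq Q \Aleq G_{K'} \oplus G_{S_k}. \]
Let $V_n$ be the set of blocks in $T_k$ of height at most $n$. Each $G_{V_n}$ is arithmetic, so $B \nAleq Y \oplus G_{V_n}$. Lemma~\ref{lem:locate} now applies to $K'$ and $S_k$ with $V=T_k$. It gives finite sets $E_n$, uniformly arithmetic in $X \oplus H$, each meeting $S_k \setminus V_n$. In particular $k<N$, and $E_n$ contains a block $(2k+1,\tau)$ with $\tau \subset \alpha_k$ and $|\tau|>n$. Hence
\[ n \mapsto \max\{\tau(n) : (2k+1,\tau) \in E_n \text{ and } |\tau|>n\} \]
majorizes $\alpha_k$. As $\alpha_k$ is a self-modulus, $\alpha_k \Aleq X \oplus H$. But $X$ and $\alpha_k$ are arithmetic in $G_P$, so Lemma~\ref{lem:indep} gives $\alpha_k \Aleq X$. This is a contradiction.

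Lowering $k$ to $0$, we conclude that $B \Aleq X$.
\end{proof}

\section{Constructing a Generic Ladder}\label{sec:construct}

It remains to prove Theorem~\ref{thm:pulldown}.

\subsection{Construction Overview}

We build a computable sequence of conditions $\pi_t$. A requirement of level $n$ may rewrite labels above level $n$, but it must respect all current labels at levels up to $n$. Level $0$ is therefore never rewritten.

A requirement of level $n$ also needs an oracle. We use the set $O_n$ of stages that are never undone by requirements of lower level. The construction only has a guess at $O_n$, so a requirement may act on false information. Such an action is later undone by a requirement of lower level, which restores an earlier state of the higher levels. We will see that $O_n$ computes $0^{(n)}$, so no other oracles are needed.

Fix a computable list of pairs $(n,e)$ in which every pair occurs infinitely often. Each stage $t$ receives a \emph{depth} $d(t)$ and \emph{owns} the pair in position $d(t)$ of the list. We write this pair as $(n(t),e(t))$. Each stage $t>0$ also receives a predecessor $p_m(t)<t$ for every $m \in \omega$. Write $s \leq_m t$ if $s$ is obtained from $t$ by applying $p_m$ zero or more times. Let $\chi^m_t$ be the characteristic function of $\{s : s \leq_m t\}$ restricted to $[0,t]$.

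\subsection{Stagewise Operation}

Let $\pi_0 = \emptyset$ and $d(0)=0$. A stage $s \leq t$, with $n=n(s)$, \emph{wants to act} at stage $t+1$ if both of the following hold.
\begin{enumerate}
\item[(a)] $s \leq_{n+1} t$, and $s$ has not acted at any stage $u \leq_{n+1} t$.
\item[(b)] Within $t$ steps, $W_{e(s)}$ enumerates from the oracle $\chi^n_t$ a condition $\rho \supseteq \pi_s$ such that $\rho \cup \pi_t^{\leq n}$ is a condition.
\end{enumerate}

If no stage wants to act, we call $t+1$ \emph{quiet}. Let $\pi = \pi_t$, let $d(t+1)=d(t)+1$, and let $p_m(t+1)=t$ for all $m$.

Otherwise the least $s$ that wants to act \emph{acts at $t+1$}. Take the least $\rho$ as in (b), let $\pi = \rho \cup \pi_t^{\leq n}$, let $d(t+1) = d(s)+1$, and set
\[ p_m(t+1) = \begin{cases} t & \text{if } m \leq n,\\ s & \text{if } m>n.\end{cases} \]

In either case let $\pi_{t+1}$ be an effectively chosen extension of $\pi$ that labels the first $t+1$ nodes. This completes the construction, which is computable.

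\subsection{Verification}

By inspection, $p_0(t+1)=t$ and $\pi_{p_m(t)}^{\leq m} \subseteq \pi_t$. Hence
\begin{equation}\label{eq:preserve}
s \leq_m t \implies \pi_s^{\leq m} \subseteq \pi_t.
\end{equation}
Also $p_{m+1}(t+1) = p_m(t+1)$ unless some $s$ with $n(s)=m$ acts at $t+1$. In that case $p_{m+1}(t+1) = s \leq_{m+1} t = p_m(t+1)$. By induction on $t$, it follows that $s \leq_{m+1} t$ implies $s \leq_m t$.

An \emph{$m$-chain} is an infinite set $\{t_0<t_1<\cdots\}$ with $t_0=0$ and $p_m(t_{i+1})=t_i$ for all $i$. Define $O_0 = \omega$. Let $O_{m+1}$ consist of those $t \in O_m$ for which no $s<t$ with $n(s)=m$ acts at a stage of $O_m$ later than $t$.

\begin{lemma}\label{lem:chain}
Each $O_m$ is an $m$-chain.
\end{lemma}
\begin{proof}
This is clear for $m=0$. Suppose $O_m = \{t_0<t_1<\cdots\}$ is an $m$-chain. Let $\Lambda_i$ list the set $\{s : s \leq_{m+1} t_i\} \subseteq O_m$ in increasing order. Unless some $s$ with $n(s)=m$ acts at $t_{i+1}$, we have $p_{m+1}(t_{i+1}) = t_i$, and $\Lambda_{i+1}$ is obtained by appending $t_{i+1}$ to $\Lambda_i$. If such an $s$ does act, then $t_{i+1} = t_i+1$ and $s$ is on $\Lambda_i$. In this case $\Lambda_{i+1}$ is obtained by deleting all entries after $s$ and then appending $t_{i+1}$. So $O_{m+1}$ is the set of entries that are never deleted.

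The first entry is always $0$. Suppose the first $k$ entries have reached their final values, the last of them being $s$. From the next step on there is a $(k+1)$-st entry. It can change only if $n(s)=m$ and $s$ acts at some $t_{i+1}$. After that, the entry is a stage at which $s$ acted, and (a) prevents $s$ from acting again at a stage of $O_m$. So every entry reaches a final value, and these values form an $(m+1)$-chain.
\end{proof}

Let $O = \bigcap_m O_m$, and note that $0 \in O$.

\begin{lemma}\label{lem:true}
Let $t \in O$, and let $u$ be the next element of $O_{n(t)+1}$ after $t$. Then $u \in O$. Moreover, either $u=t+1$ is quiet or $t$ acts at $u$.
\end{lemma}
\begin{proof}
We show by induction on $m>n(t)$ that $u \in O_m$. Suppose $u \in O_m \setminus O_{m+1}$. Then some $s<u$ with $n(s)=m$ acts at a stage $v \in O_m$ with $v>u$. We have $s \leq_m v-1 = p_m(v)$, so $s \in O_m$. As $O_m \subseteq O_{n(t)+1}$ has no element strictly between $t$ and $u$, we get $s \leq t$. Also $s \neq t$, since $n(s) \neq n(t)$. So $s<t$, and the action at $v$ shows that $t \notin O_{m+1}$. This is a contradiction.

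Thus $u \in O$, and $p_m(u)=t$ for all $m>n(t)$ by Lemma~\ref{lem:chain}. If $u$ is quiet, this says that $t=u-1$. If some $s$ acts at $u$, it says that $s=t$.
\end{proof}

It follows that $O$ is infinite. For consecutive elements $t<u$ of $O$ we have $d(u) = d(t)+1$ and $\pi_t \subseteq \pi_u$. Hence every pair $(n,e)$ is owned by infinitely many members of $O$. Define
\[ G = \bigcup_{t \in O} \pi_t. \]
This function is total and consistent. By \eqref{eq:preserve}, $\pi_s^{\leq m} \subseteq G$ whenever $s \in O_m$. Taking $m=0$ shows that the bottom level of $G$ is computable. So $G$ is a ladder.

\begin{lemma}\label{lem:outcome}
Suppose $s \in O_{n+1}$ owns $(n,e)$, and let $u$ be the next element of $O_{n+1}$.
\begin{enumerate}
\item If $s$ acts at $u$, then some member of $W_e^{O_n}$ is contained in $\pi_u$.
\item Otherwise no $(n+1)$-correct member of $W_e^{O_n}$ extends $\pi_s$.
\end{enumerate}
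\end{lemma}
\begin{proof}
If $t \in O_n$ then $\chi^n_t$ is an initial segment of $O_n$. In case (1) we have $u-1 = p_n(u) \in O_n$. So the condition found in (b) really belongs to $W_e^{O_n}$.

In case (2), suppose that $\rho \in W_e^{O_n}$ is $(n+1)$-correct and extends $\pi_s$. Choose $t \in O$ with $t>s$ so large that $\rho$ is enumerated from $\chi^n_t$ within $t$ steps. We may also choose $t$ to own a pair $(0,e')$ where $W_{e'}$ is empty for every oracle. Then $t$ never acts, so $t+1$ is quiet by Lemma~\ref{lem:true}.

We get a contradiction by showing that $s$ wants to act at $t+1$. Both $s$ and $t$ lie on the chain $O_{n+1}$, so $s \leq_{n+1} t$. If $s$ had acted at some $v \leq_{n+1} t$, then $v \in O_{n+1}$ and $p_{n+1}(v)=s$. This would force $v=u$, contrary to the case hypothesis. So (a) holds.

For (b), note that $\rho \cup \pi_t^{\leq n}$ is a function that agrees with $G$ at levels up to $n+1$. Consider a parent and a child in its domain. If the parent has level at most $n+1$, both labels come from $G$. Otherwise both come from $\rho$. So $\rho \cup \pi_t^{\leq n}$ is a condition, and (b) holds.
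\end{proof}

\begin{lemma}\label{lem:jump}
For every $n$ we have $O_n' \Tleq O_{n+1}$. Hence $0^{(n)} \Tleq O_n$.
\end{lemma}
\begin{proof}
Given $i$, effectively find $e$ such that $W_e^X$ is the set of all conditions if $i \in X'$ and is empty otherwise. Using $O_{n+1}$, find some $s \in O_{n+1}$ that owns $(n,e)$, and find the next element $u$ of $O_{n+1}$. The condition $\pi_s$ is $(n+1)$-correct. So by Lemma~\ref{lem:outcome}, $i \in O_n'$ if and only if $s$ acts at $u$.
\end{proof}

We can now finish the proof of the pulldown theorem.

\begin{proof}[Proof of Theorem~\ref{thm:pulldown}]
Let $Z$ be arithmetic. By Lemma~\ref{lem:jump}, $Z \Tleq O_n$ for some $n$. We show that $j=n+1$ satisfies Definition~\ref{def:generic}. A $Z$-r.e.\ set of conditions has the form $W_e^{O_n}$. Choose $s \in O$ that owns $(n,e)$, and let $u$ be the next element of $O_{n+1}$. By Lemma~\ref{lem:true} we have $u \in O$, so $\pi_s \subseteq \pi_u \subseteq G$. By Lemma~\ref{lem:outcome}, either $G$ meets $W_e^{O_n}$ or $\pi_s$ witnesses that $G$ $(n+1)$-avoids it.
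\end{proof}

\end{document}
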